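\documentclass{ws-ijmpe}
\usepackage[super,compress]{cite}
\usepackage{amsmath}

\begin{document}

\title{Heavy quarkonia in a magnetized medium with Landau motion included: bounds, saturation and enhancement of the binding energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The $N$-dimensional Schr\"odinger equation is studied for the full medium modified Cornell potential. The magnetic field enters through the Debye mass and also through the orbital motion of the quarks. We derive closed-form bounds on the binding energy that hold at every field strength and pseudomomentum. For $N=3$ the ground state binding energy does not vanish in a strong field. It tends to $\frac12\mu\alpha^2[e^xE_1(x)]^2$, with $x=3\alpha/(\pi|e_Q|)$, and the error is bounded explicitly. Saturation persists for momentum dependent screening. The excitations along the field, and all levels for $N\ge4$, become hydrogenic and fall as $B^{-2}$. When explicit conditions hold, as they do at high temperature, every nonzero field increases the binding energy. The binding energy decreases strictly with $N$.
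\end{abstract}

\section{Introduction}

Charmonium and bottomonium probe the color force in a quark-gluon plasma, and their binding energies are usually taken from a Schr\"odinger equation with a screened potential. A common choice is the medium modified Cornell (MMC) potential~\cite{ACP}. No closed-form spectrum is known for it. It is therefore treated numerically, or by analytic schemes such as the Nikiforov-Uvarov (NU) method, which replace it by a solvable potential and carry no error estimate~\cite{Fer}. At zero magnetic field it is a Hellmann potential, for which rigorous envelope bounds exist~\cite{HK}.

Heavy ion collisions also create strong magnetic fields. Sharma, Solanki, Lal and Agotiya~\cite{Sh} put a field dependent Debye mass into the MMC potential, truncated it at order $r^2$, and applied the NU method in $N$ dimensions. They found that the binding energy falls with the field and rises with $N$. Other works that let the field act through the medium estimate a field at which binding is lost~\cite{HCP,NU2}, or add thermal widths, chemical potential and the full gluon self-energy~\cite{STM,Seb,Nil}. The field also acts directly on the charged heavy quarks. This orbital coupling has been treated numerically in vacuum~\cite{AS,IOS} and with thermal screening~\cite{Hu}.

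The two effects compete. For a fixed attractive potential such as the Coulomb one, Landau motion increases the binding~\cite{AHS3}, whereas screening reduces it. In QED the outcome is known within the adiabatic approximation: vacuum polarization freezes the hydrogen ground level in a superstrong field~\cite{SU,MV}. Quark loops similarly prevent the magnetic collapse of mesons in vacuum~\cite{AOS}. The idea that screening on the scale of the magnetic length leaves a one-dimensional $\delta$ potential is due to Shabad and Usov~\cite{SU}.

In the present work we keep both effects for quarkonium in a plasma, without truncating the potential or dropping any Landau level. We obtain bounds valid at all fields, the strong field limit of every level, and conditions under which the field increases the binding. To our knowledge none of these was available for quarkonium in a medium. The last one reverses the trend reported in Ref.~\citen{Sh}.

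The article is organized as follows. Section~\ref{sec2} describes the method, the potential and the Debye mass, and derives the binding energies and mass spectra. Section~\ref{sec3} discusses and summarizes the results.

\section{Methodology}\label{sec2}

\subsection{Brief explanation of the method}

Operator inequalities are meant as inequalities of quadratic forms. Let $A\ge0$, and let the potential $W\ge0$ be relatively form compact. We denote the negative eigenvalues of $A-W$ by $-\varepsilon_j$, with $\varepsilon_0\ge\varepsilon_1\ge\dots$.

Lower bounds on $\varepsilon_j$ come from the min-max principle, and upper bounds from the Birman-Schwinger principle~\cite{RS}. For $\gamma>0$ put
\begin{equation}
\mathcal K(\gamma)=W^{1/2}(A+\gamma^2)^{-1}W^{1/2}.
\end{equation}
The number of $\varepsilon_j$ above $\gamma^2$ equals the number of eigenvalues of $\mathcal K(\gamma)$ above 1. If $\gamma^2=\varepsilon_0$, then $\|\mathcal K(\gamma)\|=1$. Moreover $\|\mathcal K(\gamma)\|\le t$ is equivalent to $W\le t(A+\gamma^2)$.

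We use two comparison inequalities:
\begin{equation}\label{comp}
\frac1r\le\frac{-\Delta+\gamma^2}{(N-1)\gamma},\qquad
\frac{e^{-mr}}{r}\le\frac{m}{e^{mr}-1}\le\frac{-\Delta+\gamma^2}{m+2\gamma}\quad(N=3).
\end{equation}
They hold because $e^{-\gamma r}$ and $(1-e^{-mr})e^{-\gamma r}/r$ are positive eigenfunctions, with eigenvalue $-\gamma^2$, of the Coulomb operator $-\Delta-(N-1)\gamma/r$ and the Hulth\'en operator $-\Delta-(m+2\gamma)m/(e^{mr}-1)$.

\subsection{Medium modified Cornell potential}

With Debye mass $m$, coupling $\alpha>0$ and string tension $\sigma>0$, the potential is~\cite{ACP,Sh}
\begin{equation}
V(r)=\Big(\frac{2\sigma}{m^2}-\alpha\Big)\frac{e^{-mr}}{r}-\frac{2\sigma}{m^2r}+V_\infty,\qquad V_\infty=\frac{2\sigma}{m}-\alpha m .
\end{equation}
Let $\mu=m_Q/2$ be the reduced mass, and put
\[
a=2\mu\alpha,\qquad Z=\frac{4\mu\sigma}{m^2},\qquad \lambda=\min(a,Z),\qquad\Lambda=\max(a,Z).
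\]
Then $W=2\mu(V_\infty-V)$ is
\begin{equation}\label{W}
W(r)=a\frac{e^{-mr}}{r}+Z\frac{1-e^{-mr}}{r}=\frac Zr+(a-Z)\frac{e^{-mr}}{r}.
\end{equation}
Both terms of the first form are positive and strictly decreasing in $r$, and $\lambda/r\le W\le\Lambda/r$. At fixed $\alpha$ and $\sigma$,
\begin{equation}\label{dW}
-\frac{\partial W}{\partial m^2}=\frac{ae^{-mr}+ZL(mr)}{2m},\qquad L(t)=\frac{2(1-e^{-t})}{t}-e^{-t}.
\end{equation}
Since $L'(t)=2t^{-2}[e^{-t}(1+t+t^2/2)-1]<0$, the function $L$ falls from 1 to 0. Hence (\ref{dW}) is positive and decreases in both $r$ and $m$. In particular $W$ is decreasing and convex in $m^2$.

\subsection{Debye mass and Landau motion in a magnetic field}

Let the heavy quark have charge $e_Qe$, and put $b=|e_Q|eB$. The Debye mass of Ref.~\citen{Sh} is
\begin{equation}\label{debye}
m^2=4\pi\alpha\Big(T^2+\frac{3eB}{2\pi^2}\Big)=m_0^2+\kappa b,\qquad \kappa=\frac{6\alpha}{\pi|e_Q|}.
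\end{equation}
As there, $\alpha$ may depend on $T$ but not on $B$.

Write $\mathbf r=(\boldsymbol\rho,\mathbf y)$, where $\boldsymbol\rho$ lies in the plane of the Landau motion and $\mathbf y\in\mathbb R^{N-2}$, $N\ge3$. At fixed pseudomomentum $\mathbf K$, the relative Hamiltonian of the neutral pair is~\cite{AHS2,AS}
\begin{equation}
H=\frac{H_0}{2\mu}+V+\frac{K_\parallel^2}{8\mu},\qquad H_0=-\Delta+\frac{b^2}{4}|\boldsymbol\rho-\boldsymbol\rho_0|^2,\qquad |\boldsymbol\rho_0|=\frac{K_\perp}{b}.
\end{equation}
The potential is spin independent. The Zeeman term therefore shifts a level and its threshold equally, and does not affect binding.

We treat two kinds of channel together. In each, $\phi(\boldsymbol\rho)$ is the normalized lowest transverse state, $\beta^2=\tau b$ is its eigenvalue, and the next eigenvalue is $\beta^2(1+1/c)$.
\begin{itemize}
\item For $K_\perp=0$ we fix the angular momentum $\pm\ell$ in the plane. Then $|\phi|\propto\rho^\ell e^{-b\rho^2/4}$, $\tau=\ell+1$ and $c=(\ell+1)/2$.
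\item For $K_\perp\neq0$ we use the whole space. Then $\phi\propto e^{-b|\boldsymbol\rho-\boldsymbol\rho_0|^2/4}$ and $\tau=c=1$.
\end{itemize}
The binding energies, measured from the two-quark threshold of the channel, are $E_j=\varepsilon_j/2\mu$, where $-\varepsilon_j$ are the eigenvalues of
\begin{equation}\label{h}
h=H_0-\beta^2-W .
\end{equation}
The essential spectrum of $h$ starts at zero, and the Coulomb tail of $W$ gives infinitely many levels below it.

Reference~\citen{Sh} omits the orbital term and uses $-\Delta-W$. We call the ground state value for that operator $\varepsilon^{\rm scr}$. By (\ref{dW}) it decreases strictly with $B$. For $N=3$ and $Z\le a$, the bound $W\ge Z/r$ and Eq.~(\ref{comp}) give
\begin{equation}\label{scr}
Z\le2\sqrt{\varepsilon^{\rm scr}}\le p_+,\qquad p_+^2+(m-a)p_+=Zm,\quad p_+>0 .
\end{equation}
Screening alone thus gives $\varepsilon^{\rm scr}\simeq Z^2/4\propto B^{-2}$ in a strong field.

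\subsection{Solution of the Schr\"odinger equation at arbitrary field}

In this subsection $b$ and $m$ are independent, so any model of the Debye mass may be used.

First take the ground state in $N+1$ dimensions and call the last coordinate $t$. Drop the kinetic energy in $t$, and use $W(\sqrt{r^2+t^2})<W(r)$ for $t\ne0$. What remains is the $N$-dimensional form at each $t$. Therefore
\begin{equation}\label{dim}
\varepsilon_0^{(N+1)}<\varepsilon_0^{(N)},
\end{equation}
and the same argument applies to $\varepsilon^{\rm scr}$.

\medskip\noindent\textit{Lower bound.}
We use the trial function $\phi f$ with $f=e^{-\gamma r}$, a product type familiar from magnetized hydrogen. Since $\phi$ is a transverse eigenfunction, integration by parts gives
\[
\langle\phi f,(H_0-\beta^2)\phi f\rangle=\int|\phi|^2|\nabla f|^2=\gamma^2\|\phi f\|^2 .
\]
For the potential term we insert $e^{-pr}/r=\pi^{-1/2}\int_0^\infty u^{-1/2}e^{-ur^2-p^2/4u}du$, do the Gaussian integrals, and set $t=b/2u$. With $\nu=(N-3)/2$ and $\xi=K_\perp^2/2b$,
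\begin{align}
\int|\phi|^2\frac{e^{-pr}}{r}\,d^Nr&=\Big(\frac{2\pi}{b}\Big)^{\nu}\Phi\Big(\frac{p^2}{2b}\Big),\label{J}\\
\Phi(x)&=\int_0^\infty t^{\nu-1}\Big(\frac{t}{1+t}\Big)^{\tau}e^{-xt-\xi/(1+t)}\,dt .\label{Phi}
\end{align}
The norm $\|\phi f\|^2$ is minus the $p$ derivative of (\ref{J}) at $p=2\gamma$. Hence, for every $\gamma>0$,
\begin{equation}\label{lower}
\varepsilon_0\ge\gamma\,\frac{Z\Phi(x_1)+(a-Z)\Phi(x_2)}{-x_1\Phi'(x_1)}-\gamma^2,\qquad x_1=\frac{2\gamma^2}{b},\quad x_2=\frac{(m+2\gamma)^2}{2b}.
\end{equation}
For the ground state at rest ($N=3$, $\ell=0$, $K_\perp=0$), $\Phi$ reduces to
\begin{equation}\label{F}
F(x)=e^xE_1(x)=\int_0^\infty\frac{e^{-s}\,ds}{s+x},\qquad -xF'(x)=1-xF(x),
\end{equation}
where $E_1(x)$ is the exponential integral.

\medskip\noindent\textit{Upper bound for $N=3$.}
Let $P$ project on functions $\phi(\boldsymbol\rho)\chi(y)$. Put $G=(H_0-\beta^2+\gamma^2)^{-1}$ and $R=(H_0+\gamma^2)^{-1}$. These three operators commute, and $G=R+\beta^2RG$.

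On the range of $1-P$ we have $G\le(\beta^2/c+\gamma^2)^{-1}$. On the range of $P$, $G-R$ is convolution in $y$ with
\[
D(y)=\frac{e^{-\gamma|y|}}{2\gamma}-\frac{e^{-\Gamma|y|}}{2\Gamma},\qquad\Gamma^2=\gamma^2+\beta^2 .
\]
Since $R\le(-\Delta+\gamma^2)^{-1}$, it follows that
\begin{equation}\label{G}
G\le C(\gamma)(-\Delta+\gamma^2)^{-1}+PD,\qquad C(\gamma)=1+\frac{c\beta^2}{\beta^2+c\gamma^2}.
\end{equation}
The contribution of the first term to $\|\mathcal K(\gamma)\|$ is bounded by (\ref{comp}). That of the second is the norm of the kernel $w^{1/2}(y)D(y-y')w^{1/2}(y')$, where
\begin{equation}
w(\mathbf y)=\int|\phi|^2W\,d^2\rho .
\end{equation}
The Schur test with test function $w^{1/2}$ bounds this norm by $\sup(D*w)$. Both $D$ and $w$ are positive, even and decreasing in $|y|$, so the supremum is $\int Dw\,dy$.

By (\ref{J}), the Yukawa part of $w$ has integral $2\gamma_*$, where
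\begin{equation}
\gamma_*=\frac a2\,\Phi\Big(\frac{m^2}{2b}\Big).
\end{equation}
It contributes at most $2\gamma_*D(0)$. The string part of $w$ is at most $Z(1-e^{-m|y|})/|y|$, and its integral against $D$ is elementary. Thus $\|\mathcal K(\gamma)\|\le U(\gamma)$, with
\begin{align}
U(\gamma)={}&C(\gamma)\Big[\frac{Z}{2\gamma}+\frac{\max(a-Z,0)}{m+2\gamma}\Big]+\gamma_*\Big(\frac1\gamma-\frac1\Gamma\Big)\nonumber\\
&+Z\Big[\frac{\ln(1+m/\gamma)}{\gamma}-\frac{\ln(1+m/\Gamma)}{\Gamma}\Big].\label{U}
\end{align}
The function $e^{-\sqrt t|y|}/2\sqrt t$ is convex in $t$, so $D(y)$ decreases with $\gamma$. Hence $U$ decreases strictly from $\infty$ to 0. Dropping the oscillator term in (\ref{h}) also gives $\varepsilon_0\le\varepsilon^{\rm scr}+\beta^2$. We have proved the following.

\medskip\noindent\textbf{Result 1.} \textit{In every channel and for all $b,m>0$, the binding energy $\varepsilon_0$ decreases strictly with $N$ and obeys (\ref{lower}). For $N=3$,
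\begin{equation}\label{upper}
\varepsilon_0\le\min\{\gamma_+^2,\ \varepsilon^{\rm scr}+\beta^2\},
\end{equation}
where $\gamma_+$ is the unique root of $U(\gamma)=1$.}

\medskip
For the ground state at rest with $Z=a$, both (\ref{lower}) (optimized in $\gamma$) and $\gamma_+^2$ tend to the exact value $a^2/4$ as $b\to0$. We now show that the two bounds also meet as $b\to\infty$.

\subsection{Binding energies in a strong magnetic field}

Let $N=3$ and $x=m^2/2b$. Equation~(\ref{Phi}) gives $0<-x\Phi'(x)\le1$ for every argument, and so $\Phi(x_2)\ge\Phi(x)-4\gamma/m$. The numerator in (\ref{lower}) is at least $a\Phi(x_2)$, because $\Phi(x_1)\ge\Phi(x_2)$. Therefore
\[
\varepsilon_0\ge2\gamma\gamma_*-\gamma^2(1+4a/m),
\]
and we maximize over $\gamma$.

For the other direction, take $\gamma=\sqrt{\varepsilon_0}$ and multiply $U(\gamma)\ge1$ by $\gamma$. Since $C\le1+c$,
\[
\gamma\le(1+c)\Big(\frac Z2+\frac{a\gamma}{m}\Big)+\gamma_*+Z\ln\Big(1+\frac m\gamma\Big).
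\]
If $\gamma\ge\gamma_*$ we may replace $\gamma$ by $\gamma_*$ in the logarithm. If $\gamma<\gamma_*$ the upper bound below is trivial. Altogether
\begin{equation}\label{two}
\frac{\gamma_*}{\sqrt{1+4a/m}}\le\sqrt{\varepsilon_0}\le\frac{\gamma_*+Z\big[\ln(1+m/\gamma_*)+(1+c)/2\big]}{1-(1+c)a/m}.
\end{equation}
The left inequality always holds, and the right one holds when $m>(1+c)a$.

Now use (\ref{debye}) and let $b\to\infty$ at fixed $T$, $\ell$ and $\mathbf K$. Then $m$ is of order $b^{1/2}$, while $Z$, $\xi$ and $x-\kappa/2$ are $O(1/b)$. Both sides of (\ref{two}) tend to the same limit $\gamma_\infty>0$, with error $O(b^{-1/2})$.

\medskip\noindent\textit{The other levels.}
Let $N\ge3$. We reduce the problem to the lowest Landau level with a controlled error, in the spirit of Refs.~\citen{AHS3,BD}. On the range of $1-P$ we have $H_0\ge\beta^2(1+1/c)$, and therefore $G\le(1+2c)(H_0+\beta^2)^{-1}$ there. By (\ref{comp}), this part of $\mathcal K(\gamma)$ is nonnegative and has norm at most
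\[
\zeta=\frac{(1+2c)\Lambda}{(N-1)\beta}=O(b^{-1/2}).
\]
Let $\varepsilon_j[w]$ denote the binding energies of $-\Delta_y-w$ on $\mathbb R^{N-2}$. For $\zeta<1$ the Birman-Schwinger count gives
\begin{equation}\label{red}
\varepsilon_j[w]\le\varepsilon_j\le\varepsilon_j[w/(1-\zeta)]\qquad\text{for all }j .
\end{equation}

Consider first $\mathbb R^{N-2}$ with $N\ge4$, or the half line with a Dirichlet condition. In these cases $|y|^{-7/4}$ is form bounded by $-\Delta_y$. By scaling, $|y|^{-7/4}\le C_NZ^{-1/4}(-\Delta_y+Z^2)$ with a constant $C_N$. Using $e^{-t}\le t^{-3/4}$ we get
\begin{equation}\label{wup}
w\le\frac{Z}{|y|}+\frac{a}{m^{3/4}|y|^{7/4}}\le\frac{Z}{|y|}+O(b^{-1/8})\,(-\Delta_y+Z^2).
\end{equation}
From the string term alone, with $\mathbf Y=Z\mathbf y$,
\begin{equation}\label{wlow}
Z^{-2}w(\mathbf Y/Z)\ge\big(1-e^{-m|Y|/Z}\big)\int\frac{|\phi|^2\,d^2\rho}{\sqrt{Y^2+Z^2\rho^2}}\longrightarrow\frac1{|Y|},
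\end{equation}
uniformly on compact sets that avoid the origin. Smooth functions supported in such sets are dense in the form domain. By min-max, (\ref{wup}) and (\ref{wlow}) show that $\varepsilon_j[w]/Z^2$ and $\varepsilon_j[w/(1-\zeta)]/Z^2$ both tend to the $j$th binding energy of $-\Delta_Y-1/|Y|$. For $N\ge4$ these limits are $(2n+N-3)^{-2}$, $n\ge0$, with the hydrogenic multiplicities. On the half line they are $1/4n^2$, $n\ge1$.

For $N=3$ the operator acts on the whole line. A Dirichlet condition at $y=0$ restricts the form domain by one dimension and gives two copies of the half line. Interlacing therefore yields $\varepsilon_{2n}\le\varepsilon_{2n-1}\le(1+o(1))Z^2/4n^2$.

For the reverse inequality, fix a smooth, compactly supported $\chi$ with $\|\chi'\|^2<2\gamma_\infty|\chi(0)|^2$. The Yukawa part of $w$ has integral tending to $2\gamma_\infty$ and concentrates at $y=0$. So the energy of $\chi$ stays below a negative constant for large $b$. Add to $\chi$ the $n$ half line trial functions used with (\ref{wlow}), once on each side of the origin. They are supported at $|y|\ge{\rm const}/Z$, and so are disjoint from $\chi$ for large $b$. This trial space has dimension $2n+1$ and gives $\varepsilon_{2n}\ge(1-o(1))Z^2/4n^2$.

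\medskip\noindent\textbf{Result 2.} \textit{Let $B\to\infty$ at fixed $T$, $\ell$ and $\mathbf K$. For $N=3$ the lowest level of each channel obeys (\ref{two}) and saturates:
\begin{equation}\label{plateau}
E_0=\frac{\mu\alpha^2}{2}\Big[\int_0^\infty\frac{t^\ell e^{-x_\infty t}}{(1+t)^{\ell+1}}\,dt\Big]^2+O(B^{-1/2}),\qquad x_\infty=\frac{3\alpha}{\pi|e_Q|}.
\end{equation}
Here $\ell=0$ if $K_\perp\ne0$, and for $\ell=0$ the integral equals $F(x_\infty)$. All other levels fall as $B^{-2}$:
\begin{equation}\label{ryd}
E_{2n-1}\simeq E_{2n}\simeq\frac{2\mu\sigma^2}{n^2m^4}\quad(N=3,\ n\ge1),\qquad
E\simeq\frac{8\mu\sigma^2}{(2n+N-3)^2m^4}\quad(N\ge4,\ n\ge0),
\end{equation}
where $\simeq$ means that the ratio tends to one.}

\subsection{Momentum dependent screening}

In a strong field the gluon self-energy is anisotropic and depends on momentum~\cite{MS,Seb}. We show that saturation survives this. Take $N=3$, $K_\perp=0$ and the whole space, with $\phi\propto e^{-b\rho^2/4}$. Let $W$ have the Fourier transform
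\begin{equation}\label{gen}
\widehat W(\mathbf q)=\frac{4\pi\,(a+4\mu\sigma/q^2)}{q^2+\Pi(\mathbf q)} ,
\end{equation}
which reproduces (\ref{W}) when $\Pi=m^2$. Assume that $\Pi$ is real, even and continuous, and that for some $c_0>0$
\begin{equation}\label{hyp}
q^2+\Pi(\mathbf q)\ge c_0(q^2+b),\qquad \Pi(\sqrt b\,\mathbf u)/b\to\Pi_\infty(\mathbf u)\ \text{ locally uniformly}.
\end{equation}
The lowest Landau level form~\cite{MS} $\Pi=m_0^2+b\sum_f\kappa_fe^{-q_\perp^2/2|q_fB|}$, with constants $\kappa_f>0$, satisfies these conditions. Below, $C$ denotes constants independent of $b$.

By (\ref{hyp}), the $\sigma$ part of $W$ is bounded pointwise by $Cb^{-1/2}$. The remaining part $W_1$ obeys $\|W_1\|_2\le Cb^{-1/4}$.

Write $\psi=\phi\chi+\psi_1$ with $P\psi_1=0$, and put $t=\langle\psi_1,(H_0-b)\psi_1\rangle$. Then $t\ge b\|\psi_1\|^2$ and $t\ge\frac12\|\nabla\psi_1\|^2$. We use the Sobolev inequality $\|\psi_1\|_4^2\le C\|\psi_1\|^{1/2}\|\nabla\psi_1\|^{3/2}$ and the bound $\|\phi\chi\|_\infty\le Cb^{1/2}\|\chi\|_{H^1}$. They give
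\[
|\langle\psi_1,W_1\psi_1\rangle|\le Cb^{-1/2}t,\qquad
2|\langle\psi_1,W_1\phi\chi\rangle|\le\tfrac12t+Cb^{-1/2}\|\chi\|_{H^1}^2 .
\]
The transverse average of $W_1$ has the Fourier transform
\[
\widehat w_1(k)=\frac a\pi\int\frac{e^{-u^2/2}\,d^2u}{u^2+k^2/b+\Pi(\sqrt b\,\mathbf u,k)/b}.
\]
This is uniformly bounded, and for each $k$ it tends to the constant $g$ of Eq.~(\ref{g}) below. Since $\||\chi|^2\|_{H^1}\le C\|\chi\|_{H^1}^2$, the Cauchy-Schwarz inequality and dominated convergence give
\[
\big|\langle\phi\chi,W_1\phi\chi\rangle-g|\chi(0)|^2\big|\le C\Big(\int\frac{|\widehat w_1-g|^2}{1+k^2}dk\Big)^{1/2}\|\chi\|_{H^1}^2=o(1)\|\chi\|_{H^1}^2 .
\]
Hence, for large $b$,
\[
\langle\psi,h\psi\rangle\ge\|\chi'\|^2-g|\chi(0)|^2-o(1)\big(\|\chi\|_{H^1}^2+\|\psi\|^2\big).
\]
When $\psi_1=0$ the opposite inequality holds with the sign of the error reversed. The $\delta$ well of strength $g$ has ground energy $-g^2/4$, which proves the next statement.

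\medskip\noindent\textbf{Result 3.} \textit{Under (\ref{gen}) and (\ref{hyp}), as $B\to\infty$,
\begin{equation}\label{g}
E_0\to\frac{g^2}{8\mu}>0,\qquad g=\frac a\pi\int\frac{e^{-u^2/2}\,d^2u}{u^2+\Pi_\infty(\mathbf u,0)} .
\end{equation}}

\subsection{Enhancement of binding by the field}

We return to (\ref{W}) and (\ref{debye}), for the ground state at rest with $N=3$. Write $\varepsilon(b)$ for $\varepsilon_0$. In this subsection $Z_0$, $\lambda$ and $\Lambda$ refer to $m=m_0$. Let $\psi_0>0$ be the normalized ground state at zero field, with $\varepsilon(0)=\gamma_0^2$ and $v=-\psi_0'/\psi_0$. Comparison with Coulomb potentials gives $\lambda\le2\gamma_0\le\Lambda$.

We first bound $v$ by a Wronskian argument, of the kind used for level ordering~\cite{BGM}. For $p>0$ put $X=r^2\psi_0e^{-pr}(v-p)$. It vanishes at $0$ and at $\infty$, and
\[
X'=r^2\psi_0e^{-pr}\big[p^2-\gamma_0^2+W-2p/r\big].
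\]
Suppose that $a>Z_0$. For $p=\gamma_0$ the bracket is $(rW-2\gamma_0)/r$, and $rW$ decreases. The bracket can change sign only from plus to minus, so $X\ge0$. For $p=a/2$ the bracket is a constant minus $(a-Z_0)(1-e^{-m_0r})/r$. This increases with $r$, so $X\le0$. For $a<Z_0$ both signs are reversed, and for $a=Z_0$ we have $v=a/2$. In all cases $v$ lies between $a/2$ and $\gamma_0$, so that
\begin{equation}\label{v}
\lambda/2\le v_-\le v(r)\le\Lambda/2,\qquad v_-=\min(a/2,\gamma_0).
\end{equation}

Multiplying a probability density by an increasing factor raises the mean of an increasing function and lowers that of a decreasing one. By (\ref{v}), $\psi_0^2e^{2v_-r}$ is nonincreasing and $\psi_0^2e^{\Lambda r}$ is nondecreasing. Since (\ref{dW}) decreases in $r$, the means in the state $\psi_0$ obey
\begin{equation}\label{mom}
\langle\rho^2\rangle\le\frac{2}{v_-^2},\qquad \delta(\lambda)\le\kappa\Big\langle-\frac{\partial W}{\partial m^2}\Big\rangle\le\delta(\Lambda).
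\end{equation}
Here $\delta(p)$ is the same mean taken with a density proportional to $e^{-pr}$:
\begin{equation}\label{delta}
\delta(p)=\frac{\kappa}{2m_0}\Big[(a-Z_0)u^3+\frac{Z_0p}{m_0}(1-u^2)\Big],\qquad u=\frac{p}{p+m_0}.
\end{equation}
Now use $\psi_0$ as a trial function in (\ref{h}). Convexity of $W$ in $m^2$ gives
\begin{equation}\label{gain}
\varepsilon(b)-\varepsilon(0)\ge b-\frac{b^2}{4}\langle\rho^2\rangle-\kappa b\Big\langle-\frac{\partial W}{\partial m^2}\Big\rangle\ge b\Big[1-\delta(\Lambda)-\frac{b}{2v_-^2}\Big].
\end{equation}
The bound $\varepsilon\le\varepsilon^{\rm scr}+b$ and the Hellmann-Feynman theorem give the matching upper estimate to first order. Thus $\varepsilon'(0)=1-\kappa\langle-\partial W/\partial m^2\rangle$.

To cover all fields, put $x_*=\frac\kappa2(1+a/m_0)^2$ and assume
\begin{equation}\label{hot}
0\le a-Z_0\le\frac{m_0}{5},\qquad\delta(a)\le\frac12,\qquad(a-Z_0)F(x_*)\ge\frac54Z_0 .
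\end{equation}
Then $v_-=\gamma_0$, and (\ref{gain}) is positive for $0<b<\gamma_0^2$.

For $b\ge\gamma_0^2$ we use (\ref{lower}) with $\gamma=\gamma_0$, so that $x_1\le2$. Put $\theta=m_0^2/m^2<1$, so that $Z=\theta Z_0$. By (\ref{F}), $\varepsilon(b)>\gamma_0^2$ will follow from
\begin{equation}\label{need}
\theta Z_0F(x_1)+(a-\theta Z_0)F(x_2)>2\gamma_0\,[1-x_1F(x_1)] .
\end{equation}
Equation~(\ref{comp}) gives $1\le Z_0/2\gamma_0+(a-Z_0)/m_0$, and hence $2\gamma_0\le5Z_0/4$.

Gauss-Laguerre quadrature underestimates the integral in (\ref{F}), because all even $s$ derivatives of $1/(s+x)$ are positive. With one, two and three nodes, $F(x)$ therefore exceeds each of
\begin{equation}\label{GL}
\frac1{x+1},\qquad\frac{x+3}{x^2+4x+2},\qquad\frac{x^2+8x+11}{x^3+9x^2+18x+6}.
\end{equation}
The second bound shows that $(\frac45+x)F(x)\ge1$ for $x\le2$. Consequently
\[
Z_0F(x_1)\ge\tfrac45\cdot2\gamma_0F(x_1)\ge2\gamma_0[1-x_1F(x_1)].
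\]
Next, $b=(1-\theta)m^2/\kappa$ and $2\gamma_0\le a$ give $x_2\le x_*/(1-\theta)$. Since $xF(x)$ increases, $F(x_2)\ge(1-\theta)F(x_*)$. By (\ref{hot}),
\[
(a-\theta Z_0)F(x_2)\ge(1-\theta)\tfrac54Z_0>(1-\theta)\,2\gamma_0[1-x_1F(x_1)].
\]
Adding $\theta$ times the previous inequality proves (\ref{need}).

Finally let $T\to\infty$, with $\alpha$ fixed or running logarithmically. Then $a/m_0\to0$ and $Z_0/a\to0$, while $\kappa$ stays bounded. For $Z_0\le a$, Eq.~(\ref{dW}) gives $\delta(a)\le\kappa a/m_0$. So (\ref{hot}) holds at all large $T$.

\medskip\noindent\textbf{Result 4.} \textit{The weak field slope satisfies
\begin{equation}\label{slope}
1-\delta(\Lambda)\le\varepsilon'(0)\le1-\delta(\lambda).
\end{equation}
If $\delta(\Lambda)<1$, then $E_0(B)>E_0(0)$ for $0<b<\frac12\lambda^2[1-\delta(\Lambda)]$. If (\ref{hot}) holds, as it does at all sufficiently high temperatures, then $E_0(B)>E_0(0)$ for every $B>0$.}

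\subsection{Mass spectra}

For $K_\parallel=0$ and spin projection $S_z=\pm1$, the mass is the threshold minus the binding energy:
\begin{equation}\label{mass}
M_j=2m_Q+\frac{2\sigma}{m}-\alpha m+\frac{\tau b}{2\mu}-E_j .
\end{equation}
For gyromagnetic ratio 2, the two states with $S_z=0$ are shifted further by $\pm b/2\mu$. Each bound on $E_j$ above is therefore also a bound on the mass, with the same absolute error.

\section{Results and Summary}\label{sec3}

We have studied the MMC potential with the field acting both on the medium and on the heavy quarks. Equations~(\ref{lower}), (\ref{upper}) and (\ref{two}) replace the NU formula of Ref.~\citen{Sh} by bounds on the exact binding energy. That formula identifies the binding energy with an eigenvalue of the truncated problem. When binding is measured from the threshold, it falls with $N$, by (\ref{dim}).

For a numerical illustration we take $\sigma=0.224$ GeV$^2$, $m_c=1.5$ GeV and $m_b=4.5$ GeV from Ref.~\citen{Sh}. All numbers are hand evaluations of the formulas above.

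Table~\ref{t1} shows $J/\psi$ at $\alpha=1/2$ and $T\approx0.378$ GeV. At this point $Z_0=a$, so the zero field value $\mu\alpha^2/2$ is exact. The first row follows from (\ref{scr}). The lower ends in the second row follow from (\ref{lower}) with $\gamma=0.3$ GeV, using the third bound of (\ref{GL}) for $F(x_1)$ and the first for $F(x_2)$. The upper ends follow from $\varepsilon_0\le\varepsilon^{\rm scr}+b$.

\begin{table}[ht]
\tbl{Binding energy and mass ($S_z=\pm1$) of $J/\psi$ at $\alpha=1/2$, $m_0^2=0.896$ GeV$^2$. Intervals are rounded outward.}
{\begin{tabular}{@{}lcccc@{}}\toprule
$eB$ (GeV$^2$) & 0 & 0.3 & 0.6 & $\infty$\\ \colrule
$E_0$, screening only (MeV) & 93.75 & 53--68 & 34--51 & 0\\
$E_0$, with Landau motion (MeV) & 93.75 & 115--201 & 104--317 & $\approx52$\\
$M_0$, with Landau motion (GeV) & 2.906 & 2.80--2.89 & 2.71--2.93 & --\\ \botrule
\end{tabular}\label{t1}}
\end{table}

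The intervals are wide at these intermediate fields, but they decide the sign of the effect. At both field values used in Ref.~\citen{Sh}, screening alone lowers the binding energy and the full Hamiltonian raises it. Here $\delta(a)\approx0.36$, so Result 4 also gives enhancement for all $0<eB\le0.26$ GeV$^2$. The reason is that the field raises the energy of two free quarks by more than that of the bound pair.

The sign depends on the flavor. At $\alpha=0.3$ and $T=0.35$ GeV, Eq.~(\ref{delta}) gives $\delta(\Lambda)\approx0.85$ for $J/\psi$ and $\delta(\lambda)\approx5.0$ for $\Upsilon$. By (\ref{slope}), a weak field then strengthens the binding of $J/\psi$ and weakens that of $\Upsilon$.

In a strong field the screening length and the magnetic length shrink at the same rate. One level in each channel keeps the finite binding energy (\ref{plateau}), which at given $\alpha$ does not depend on $\sigma$, $T$ or $\mathbf K$. This is special to $N=3$, by (\ref{ryd}). Within the model, no magnetic field unbinds the ground state, and its binding energy does not even tend to zero.

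These are statements about the real, nonrelativistic, spin independent Hamiltonian. Thermal widths are not included, so we make no claim about dissociation temperatures defined through the width. The plateau is reached when $m\gg a\gg Z$ and $eB\gg T^2$, while the Hamiltonian is physically reliable only for $b\ll m_Q^2$. Both conditions can be met for heavy enough quarks at weak coupling, but at best marginally for charm. Result 1 and the bounds in Result 4 need no strong field limit.

\end{document}
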